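\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3.2cm,right=3.2cm,top=3cm,bottom=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\Kb}{\overline{K}}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Aut}{Aut}

\title[Approximation exponents of iterated preimages]{An Elementary Proof of Hindes's Bound on Dynamical Approximation Exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hindes proved that if $\phi$ is a non-isotrivial rational function of degree $d\geq2$ over $\overline{\mathbb{F}}_p(t)$ and $\gamma$ is not post-critical, then the points of $\phi^{-m}(\gamma)$ have diophantine approximation exponent at most $\lceil d^m/2\rceil+1$ for large $m$. His proof rests on the equidistribution of small points in Berkovich space. We give a short, self-contained proof whose dynamical part is elementary algebra, based on the fact that three points of $\mathbb{P}^1$ lie on a unique M\"obius image of $\mathbb{P}^1(\overline{\mathbb{F}}_p)$. The proof needs no hypothesis on $\gamma$. It also covers all isotrivial maps other than the conjugates of power maps and of additive polynomials over $\overline{\mathbb{F}}_p$, two families that contain counterexamples.
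\end{abstract}

\maketitle

\section{Introduction}
Liouville showed that a real algebraic number of degree $n\geq2$ has approximation exponent at most $n$, and Roth showed that the exponent is in fact $2$. Silverman \cite{Silverman} drew a dynamical consequence from Roth's theorem: along an infinite orbit of a rational map over $\mathbb{Q}$ for which $0$ and $\infty$ are not exceptional, numerators and denominators have asymptotically the same number of digits.

To pose these questions in characteristic $p$, let $k=\overline{\mathbb{F}}_p$ and $K=k(t)$. For $r=a/b$ with $a,b\in k[t]$ coprime, let $h(r)=\max\{\deg a,\deg b\}$ be its height and let $v(r)=\deg b-\deg a$ be its order of vanishing at infinity. The \emph{approximation exponent} of $\alpha\in\Kb\setminus K$ is
\[
E_v(\alpha)=\max_{w\mid v}\ \limsup_{r\in K,\ h(r)\to\infty}\frac{w(\alpha-r)}{h(r)},
\]
where $w$ runs over the valuations of $K(\alpha)$ that restrict to $v$. Mahler \cite{Mahler} found that Liouville's bound remains true here and is sometimes attained. By work of Osgood \cite{Osgood} and Voloch \cite{Voloch}, however, it can be roughly halved as soon as four conjugates of $\alpha$ have a non-constant cross-ratio.

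Hindes \cite[Theorem 1.2]{Hindes} applied this criterion to iterated preimages. He assumed that $\phi\in K(z)$ has degree $d\geq2$ and is not \emph{isotrivial} (conjugate under $\PGL_2(\Kb)$ to a map in $k(z)$), and that $\gamma\in\PP(K)$ is not \emph{post-critical} (equal to $\phi^n(c)$ for a critical point $c$ and some $n\geq1$). He then proved that $E_v(\alpha)\leq\lceil d^m/2\rceil+1$ for all $m\gg0$ and all $\alpha\in\phi^{-m}(\gamma)\setminus\PP(K)$.

We give an elementary proof of this theorem, in a somewhat stronger form. Call $\phi$ \emph{special} if it is conjugate under $\PGL_2(\Kb)$ to $z^{\pm d}$ or to an additive polynomial in $k[z]$. Every special map is isotrivial.

\begin{theorem}\label{thm:main}
Let $\phi\in K(z)$ be a non-special map of degree $d\geq2$, and let $\gamma\in\PP(K)$ be any point. Then
\[E_v(\alpha)\leq\lfloor d^m/2\rfloor+1\]
for all $m\gg0$ and all $\alpha\in\phi^{-m}(\gamma)\setminus\PP(K)$.
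\end{theorem}

From it we recover Hindes's analogue \cite[Theorem 1.3]{Hindes} of Silverman's theorem, again for all non-special maps.

\begin{theorem}\label{thm:ratio}
Let $\phi\in K(z)$ be a non-special map of degree at least two for which neither $0$ nor $\infty$ is post-critical. Let $a\in\PP(K)$ have infinite orbit, and write $\phi^n(a)=a_n/b_n$ with $a_n,b_n\in k[t]$ coprime. Then
\[\frac12\leq\liminf_{n\to\infty}\frac{\deg a_n}{\deg b_n}\leq\limsup_{n\to\infty}\frac{\deg a_n}{\deg b_n}\leq2.\]
\end{theorem}

\begin{remark}
The main task in \cite{Hindes}, as here, is to find a non-constant cross-ratio in any Galois orbit containing more than $d^m/2$ points of $\phi^{-m}(\gamma)$. Hindes obtains a place of genuine bad reduction from Baker's theorem \cite{Baker}, applies the equidistribution of small points there \cite{BR}, and uses the structure of the Berkovich Julia set and its equilibrium measure \cite{FRL}. This refines an argument of Carney, Hindes and Tucker \cite[\S3]{CHT} for the full set $\phi^{-m}(\gamma)$, whose local part they credit to Rivera-Letelier. We use none of these results.
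\end{remark}

\begin{remark}
The idea of our proof is as follows. Call a M\"obius image of $\PP(k)$ a circle. If the large Galois orbits have constant cross-ratios, then they lie on circles $C_m$ with $C_{m+1}=\phi^{-1}(C_m)\neq C_m$. All these circles pass through the critical points of $\phi$. Since distinct circles share at most two points, the critical points lie in a totally invariant set of size at most two. A short computation then shows that $\phi$ is special.
\end{remark}

Section \ref{sec:circles} carries out this argument and is the new part of the paper. Section \ref{sec:dio} deduces Theorem \ref{thm:main} from it and from the bounds of Mahler and Osgood--Voloch. Those bounds are quoted in \cite{Hindes}, and we prove them in full so that the paper is self-contained. Section \ref{sec:orbits} derives Theorem \ref{thm:ratio}.

\section{Circles and Cross-Ratios}\label{sec:circles}
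A \emph{circle} is a subset of $\PP(\Kb)$ of the form $M(\PP(k))$ with $M\in\PGL_2(\Kb)$. The finite subsets of circles are the isotrivial sets of \cite{CHT}. A \emph{Galois orbit} is an orbit of $\Aut(\Kb/K)$ in $\PP(\Kb)$. The following statement takes the place of \cite[Theorem 2.1]{Hindes}.

\begin{theorem}\label{thm:circles}
Let $\phi\in K(z)$ have degree $d\geq2$ and let $\gamma\in\PP(K)$. Suppose that for infinitely many $m$, the set $\phi^{-m}(\gamma)$ contains a Galois orbit that has more than $d^m/2$ points and lies on a circle. Then $\phi$ is special.
\end{theorem}

Over any field, $\PGL_2$ acts simply transitively on ordered triples of distinct points of $\PP$. Hence \emph{three distinct points lie on exactly one circle}, and a fourth point lies on that circle if and only if the cross-ratio of the four is in $k$. In particular, the circles through $\infty$ are the sets $\{\infty\}\cup(ak+u)$ with $a,u\in\Kb$ and $a\neq0$. We need one lemma.

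\begin{lemma}\label{lem:image}
Let $f\in\Kb(z)$ be non-constant, and let $C$ be a circle containing $f^{-1}(T)$ for some set $T\subseteq\PP(\Kb)$ with at least three points. Then $f(C)$ is a circle containing $T$, and $f^{-1}(f(C))=C$. If $f$ is separable, then $C$ contains every critical point of $f$.
\end{lemma}

\begin{proof}
Choose coordinates on the source and the target, independently, so that $C=\PP(k)$ and $0,1,\infty\in T$. The zeros and poles of $f$ lie in $\PP(k)$, so $f=cg$ with $c\in\Kb^*$ and $g\in k(z)$. Since $f$ takes the value $1$ at a point of $\PP(k)$, we have $c\in k$. Thus $f\in k(z)$, and all the assertions follow because $k$ is algebraically closed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:circles}]
\textbf{Step 1: the orbits are eventually full preimages.}
(This count is familiar from the study of eventual stability; compare the proof of \cite[Proposition 2.1]{JL}.) Call a Galois orbit in $\phi^{-m}(\gamma)$ \emph{large} if it has more than $d^m/2$ points. There is at most one for each $m$. Since $\phi$ is defined over $K$, it maps each Galois orbit $S$ onto a Galois orbit, and the fibers of $S\to\phi(S)$ have a common size, which is at most $d$. So a large orbit at level $m+1$ maps onto a large orbit at level $m$.

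By hypothesis, there is therefore a large orbit $S_m\subseteq\phi^{-m}(\gamma)$ for every $m\geq0$. If $e_m$ is the size of the fibers of $S_m\to S_{m-1}$, then
\[\frac12<\frac{\#S_m}{d^m}=\prod_{j=1}^m\frac{e_j}{d}.\]
Each factor is either $1$ or at most $1-1/d$, so $e_j=d$ for all but finitely many $j$. Hence $\phi$ is separable, and there is an $m_0$ such that
\[S_{m+1}=\phi^{-1}(S_m)\quad\text{and}\quad\#S_m\geq3\qquad\text{for all }m\geq m_0.\]

\smallskip
\textbf{Step 2: a sequence of circles.}
Given $m\geq m_0$, choose $n>m$ such that $S_n$ lies on a circle. Lemma \ref{lem:image}, applied to $f=\phi^{n-m}$ and $T=S_m$, shows that $S_m$ lies on a circle $C_m$, which is unique. Now apply the lemma to $f=\phi$, $T=S_m$ and $C=C_{m+1}$. It gives $\phi(C_{m+1})=C_m$ and
\begin{equation}\label{eq:chain}
C_{m+1}=\phi^{-1}(C_m)\supseteq\{\text{critical points of }\phi\}\qquad\text{for all }m\geq m_0.
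\end{equation}
Moreover,
\begin{equation}\label{eq:distinct}
C_{m+1}\neq C_m\qquad\text{for all }m\geq m_0.
\end{equation}
Otherwise \eqref{eq:chain} would make all later circles equal, and a single circle $M(\PP(k))$ would contain arbitrarily large Galois orbits. This is impossible, because all its points are defined over the finite extension of $K$ generated by the coefficients of $M$.

\smallskip
\textbf{Step 3: the common points of the circles.}
Let $Z$ be the set of points that lie on $C_m$ for all sufficiently large $m$. By \eqref{eq:distinct}, $Z$ has at most two points. By \eqref{eq:chain}, $\phi^{-1}(Z)=Z$ and $Z$ contains every critical point. In particular $Z$ is non-empty, by the Riemann--Hurwitz formula. The Galois action plays no further role, so we may now conjugate by any element of $\PGL_2(\Kb)$.

\smallskip
\textbf{Case (1):} $\#Z=2$. We may take $Z=\{0,\infty\}$. Then $\phi$ has no zeros or poles outside $\{0,\infty\}$, so $\phi=cz^{\pm d}$. A rescaling makes $c=1$.

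\smallskip
\textbf{Case (2):} $\#Z=1$. Fix $m>m_0$ with $Z\subseteq C_m\cap C_{m+1}$. We may take
\[Z=\{\infty\},\qquad C_m=\PP(k),\qquad C_{m+1}=\{\infty\}\cup(ak+u).\]
Then $\phi$ is a polynomial. The roots of $\phi(z)-\phi(0)$ lie in $\phi^{-1}(C_{m-1})=\PP(k)$, so
\[\phi(z)=c\,\psi(z)+\phi(0)\]
with $c\in\Kb^*$, with $\psi\in k[z]$ monic, and with $\psi(0)=0$. As there is no finite critical point, $d\psi/dz$ is a constant $\lambda\in k^*$. Since $\phi(C_{m+1})=C_m$, the polynomial
\[\phi(az+u)-\phi(u)=c\big(\psi(az+u)-\psi(u)\big)\]
maps $k$ into $k$, so its coefficients lie in $k$ by interpolation. The coefficients of $z^d$ and $z$ are $ca^d$ and $ca\lambda$. Hence $a^{d-1}\in k$, and so $a,c\in k$. It follows that
\[g(z):=\psi(z+u)-\psi(u)\in k[z].\]
By \eqref{eq:distinct} we have $u\notin k$, so $u$ is transcendental over $k$. Therefore $\psi(z+y)-\psi(y)=g(z)$ holds identically in $k[y,z]$. Setting $y=0$ gives $g=\psi$, so $\psi$ is additive. Finally, if $z_0\in\Kb$ is a fixed point of $\phi$, then $\phi(z+z_0)-z_0=c\,\psi(z)$, which is an additive polynomial in $k[z]$.
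\end{proof}

\section{Diophantine Approximation}\label{sec:dio}
The two bounds in this section are classical, as are the ideas in their proofs. The auxiliary differential equation is Osgood's \cite{Osgood}. The descent through $p$th roots is Voloch's \cite{Voloch} and is sketched in \cite[\S3]{Hindes}. See also Lasjaunias and de Mathan \cite{LdM}.

Let $K_v=k((1/t))$ be the completion of $K$. For $\mu>0$, say that $\alpha\in K_v\setminus K$ is \emph{$\mu$-approximable} if there is a sequence of elements $r\in K$ along which
\begin{equation}\label{eq:approx}
h(r)\to\infty\qquad\text{and}\qquad v(\alpha-r)\geq\mu h(r)-O(1).
\end{equation}
We write $r=a/b$ in lowest terms, and implied constants are independent of $r$. Since $r\to\alpha$, we have $\deg b=h(r)+O(1)$, and $v(P(r)-P(\alpha))\geq\mu h(r)-O(1)$ for each fixed $P\in K[z]$.

Suppose that $\alpha\in\Kb\setminus K$ and $0<\mu<E_v(\alpha)$. Then $\alpha$ is a limit of elements of $K$ for a valuation $w$ attaining the maximum in the definition of $E_v(\alpha)$. So $(K(\alpha),w)$ embeds in $(K_v,v)$ over $K$, and the image of $\alpha$ is $\mu$-approximable. We may therefore work inside $K_v$.

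\begin{theorem}[Mahler]\label{thm:liouville}
If $\alpha\in K_v\setminus K$ is algebraic of degree $n$ over $K$ and is $\mu$-approximable, then $\mu\leq n$. Consequently, $E_v(\alpha)\leq[K(\alpha):K]$ for all $\alpha\in\Kb\setminus K$.
\end{theorem}

\begin{proof}
Let $P\in k[t][z]$ be the minimal polynomial of $\alpha$ with its denominators cleared. Then $b^nP(r)$ is a non-zero element of $k[t]$, so $\mu h(r)-O(1)\leq v(P(r))\leq nh(r)$.
\end{proof}

\begin{theorem}[Osgood--Voloch]\label{thm:OV}
Let $\alpha\in\Kb\setminus K$ have degree $n$ over $K$. If $E_v(\alpha)>\lfloor n/2\rfloor+1$, then $\alpha$ is separable over $K$ and its conjugates lie on a circle.
\end{theorem}

The proof uses two standard facts. The first concerns forms $F,G\in k[t][X,Y]$ of positive degree that are coprime in $K[X,Y]$. Their resultant $R\in k[t]$ is non-zero, and $RX^j$ and $RY^j$ lie in the ideal $(F,G)$ for large $j$. Hence
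\begin{equation}\label{eq:res}
\gcd\big(F(a,b),G(a,b)\big)\ \text{ divides }\ R\qquad\text{for all coprime }a,b\in k[t].
\end{equation}

The second concerns the derivation $x\mapsto x'=dx/dt$ of $K_v$, which satisfies $v(x')\geq v(x)$.

\begin{lemma}\label{lem:der}
Let $\alpha\in K_v$ be algebraic over $K$ and let $L=K(\alpha)$. Then $\alpha$ is separable over $K$, we have $\alpha'\in L$, and $\{x\in L:x'=0\}=L^p$.
\end{lemma}

\begin{proof}
Let $P\in K[z]$ be the monic minimal polynomial of $\alpha$. Its partial derivatives satisfy $P_z(\alpha)\alpha'+P_t(\alpha)=0$. If $P_z(\alpha)=0$, then $P_z=P_t=0$ by minimality, so $P$ is a $p$th power, which is absurd. This proves the first two claims. The set $\{x\in L:x'=0\}$ is a proper subfield of $L$ containing $L^p$, and $[L:L^p]=[K:K^p]=p$. This proves the third.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:OV}]
Put $s=\lfloor n/2\rfloor+1$ and $L=K(\alpha)$. We may assume that $\alpha\in K_v$ and that \eqref{eq:approx} holds with some $\mu>s$. Then $\alpha$ is separable by Lemma \ref{lem:der}, and $s<n$ by Theorem \ref{thm:liouville}.

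\smallskip
\textbf{Step 1: a Riccati equation.}
The $2s>n$ elements $\alpha',\alpha\alpha',\dots,\alpha^{s-2}\alpha'$ and $1,\alpha,\dots,\alpha^s$ of $L$ are linearly dependent over $K$. So there are $A,B\in k[t][z]$, not both zero, with
\[A(\alpha)\alpha'=B(\alpha),\qquad\deg_zA\leq s-2,\qquad\deg_zB\leq s.\]
No non-zero polynomial over $K$ of degree at most $s$ vanishes at $\alpha$. Hence $A(\alpha)\neq0$, and we may assume that $A$ and $B$ are coprime in $K[z]$. The element
\[\Delta=A(r)r'-B(r)=A(r)(r-\alpha)'+\big(A(r)-A(\alpha)\big)\alpha'-\big(B(r)-B(\alpha)\big)\]
satisfies $v(\Delta)\geq\mu h(r)-O(1)$. But $b^s\Delta\in k[t]$, so $v(\Delta)\leq sh(r)$ unless $\Delta=0$. After discarding finitely many terms of the sequence, we thus have $A(r)r'=B(r)$ for every $r$.

Let $e=\max\{\deg_zA+2,\deg_zB\}$, and suppose that $e>2$. The forms $F=Y^{e-2}A(X/Y)$ and $G=Y^eB(X/Y)$ are coprime in $K[X,Y]$, and $F(a,b)(a'b-ab')=G(a,b)$. By \eqref{eq:res}, $F(a,b)=b^{e-2}A(r)$ has bounded degree in $t$. This is impossible, since $\deg b\to\infty$ and $A(r)\to A(\alpha)\neq0$. So $e=2$, which means that $\alpha$ and all the $r$ satisfy one equation
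\[x'=q_2x^2+q_1x+q_0,\qquad q_0,q_1,q_2\in K.\]

\smallskip
\textbf{Step 2: descent.}
Distinct solutions $x,y$ of this equation satisfy $(x-y)'/(x-y)=q_2(x+y)+q_1$. Fix three distinct terms $r_1,r_2,r_3$ of the sequence, and define $M\in\PGL_2(K)$ by
\[M(z)=\frac{(z-r_1)(r_3-r_2)}{(z-r_2)(r_3-r_1)}.\]
Logarithmic differentiation shows that $(M(x))'=0$ for every solution $x\neq r_1,r_2$. By Lemma \ref{lem:der}, we have $M(\alpha)=\beta^p$ with $\beta\in L$, and $M(r)=\rho^p$ with $\rho\in K$ for each $r\neq r_1,r_2$. Note that $K(\beta)=L$, and that
\[p\,v(\beta-\rho)=v\big(M(\alpha)-M(r)\big)=v(\alpha-r)+O(1),\qquad p\,h(\rho)=h(M(r))=h(r)+O(1).\]
Thus $\beta$ is again a $\mu$-approximable generator of $L$, and the construction can be repeated indefinitely.

If $n\leq3$, the conjugates of $\alpha$ lie on a circle trivially. Otherwise, take any four distinct $K$-embeddings $\sigma_i:L\to\Kb$. For a generator $x$ of $L$, let $\chi(x)$ be the cross-ratio of $\sigma_1x,\dots,\sigma_4x$, which lies in the Galois closure $\widetilde L$ of $L/K$. We have $\chi(\alpha)=\chi(M(\alpha))=\chi(\beta)^p$. By repetition, $\chi(\alpha)$ is a $p^j$th power in the function field $\widetilde L$ for every $j$. It therefore has no zeros or poles, and so lies in $k$. Hence the conjugates of $\alpha$ lie on a circle.
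\end{proof}

The main theorem now follows at once.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $\alpha\in\phi^{-m}(\gamma)\setminus\PP(K)$ has $E_v(\alpha)>\lfloor d^m/2\rfloor+1$. Its degree $n$ is at most $d^m$, and $n>d^m/2$ by Theorem \ref{thm:liouville}. By Theorem \ref{thm:OV}, its Galois orbit has $n$ points and lies on a circle. Since $\phi$ is not special, Theorem \ref{thm:circles} allows this for only finitely many $m$.
\end{proof}

\begin{remark}
Classical examples, going back to Mahler and Osgood, show that Theorem \ref{thm:main} can fail for both kinds of special map.

For $\phi=z^p-z$ and $m$ a power of $p$, we have $\phi^m=z^q-z$ with $q=p^m$. The series $\alpha=-\sum_{i\geq0}t^{-q^i}$ lies in $\phi^{-m}(1/t)$, and its partial sums give $E_v(\alpha)=p^m$.

For $\phi=z^d$ with $p\nmid d$, let $\alpha\in1+t^{-1}k[[1/t]]$ satisfy $\phi^m(\alpha)=1+1/t$. For each power $q$ of $p$ with $q\equiv1\pmod{d^m}$, the element $r=\alpha^{1-q}$ lies in $K$ and satisfies $h(r)=(q-1)/d^m$ and $v(\alpha-r)=q$. So $E_v(\alpha)=d^m$.
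\end{remark}

\section{Integrality Estimates for Forward Orbits}\label{sec:orbits}
We pass from preimages to forward orbits by Silverman's method \cite{Silverman}, as in \cite[\S4]{Hindes}. The local estimate comes from factoring the denominator of $\phi^m$.

\begin{theorem}\label{thm:denominator}
Let $\phi\in K(z)$ be a non-special map of degree $d\geq2$ for which $\infty$ is not post-critical. Let $a\in\PP(K)$ have infinite orbit, and write $\phi^n(a)=a_n/b_n$ in lowest terms. Then
\[\liminf_{n\to\infty}\frac{\deg b_n}{h(\phi^n(a))}\geq\frac12.\]
\end{theorem}

\begin{proof}
Extend $v$ to $\Kb$. Fix $m$ so large that the bound of Theorem \ref{thm:main} holds for $\gamma=\infty$ and that $N=d^m>6$. Write $\phi^m=[F:G]$, where $F,G\in k[t][X,Y]$ are coprime forms of degree $N$. Since $\infty$ is not post-critical, $G$ is a scalar multiple of $\ell_1\cdots\ell_N$, where the $\ell_i$ are distinct linear forms, each equal to $Y$ or to $X-\alpha Y$ with $\alpha\in\phi^{-m}(\infty)$.

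For $n>m$, write $r=\phi^{n-m}(a)=x/y$ in lowest terms. Both $\phi$ and $a$ are defined over some field $\mathbb{F}_q(t)$, which has only finitely many elements of bounded height. So $h(r)\to\infty$ as $n\to\infty$. From now on $n$ is large, and implied constants are independent of $n$.

Each factor satisfies $v(\ell_i(x,y))\leq(N/2+2)h(r)$. Indeed, if $\ell_i=X-\alpha Y$ with $\alpha\notin K$, then $v(\ell_i(x,y))\leq v(r-\alpha)$ and Theorem \ref{thm:main} applies. Otherwise $\ell_i(x,y)$ is a non-zero element of $K$ with bounded denominator, so its valuation is bounded above.

Furthermore, $X$ and $Y$ are linear combinations of any two of the $\ell_i$, and $\min\{v(x),v(y)\}=-h(r)$. Hence $v(\ell_i(x,y))\leq-h(r)+O(1)$ for all but at most one $i$. Combining these two estimates with \eqref{eq:res}, we get
\[\deg b_n=\deg G(x,y)+O(1)\geq\big((N-1)-(N/2+2)\big)h(r)-O(1).\]
Since $h(\phi^n(a))\leq Nh(r)+O(1)$, the lower limit in question is at least $1/2-3/N$. Now let $m\to\infty$.
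\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ratio}]
Since $\deg a_n\leq h(\phi^n(a))$, Theorem \ref{thm:denominator} gives the upper bound. Conjugating by $z\mapsto1/z$ exchanges $0$ with $\infty$ and $a_n$ with $b_n$, which gives the lower bound.
\end{proof}

\end{document}
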